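\documentclass[reqno]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\fix}{\operatorname{\mathsf F}}
\newcommand{\mertens}{\operatorname{\mathsf M}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}

\def\NN{{\mathbb N}}
\def\ZZ{{\mathbb Z}}
\def\QQ{{\mathbb Q}}
\def\RR{{\mathbb R}}
\def\TT{{\mathbb T}}
\def\FF{{\mathbb F}}

\begin{document}

\title{Ergodic group automorphisms up to topological conjugacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
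We classify the ergodic automorphisms of totally disconnected compact metric groups up to topological conjugacy. For ergodic automorphisms with finite entropy of arbitrary compact metric groups, we show that the entropy and one homomorphism of abelian groups form a complete invariant for conjugacy after multiplying by a full shift. They determine the conjugacy class itself in dimension at most one, and up to finitely many possibilities in general. In dimension two there can be more than one possibility.
\end{abstract}

\maketitle

\section{Introduction}

An ergodic automorphism~$T$ of a compact metric group~$X$ is both a measure-preserving transformation and a homeomorphism, and the two points of view give very different pictures. Measurably,~$T$ is a Bernoulli shift, by work of Lind~\cite{Lind} and of Miles and Thomas~\cite{MT}. It is therefore classified by its entropy~$h$, and whether there are countably many classes or a continuum depends on Lehmer's problem. Topologically there is certainly a continuum. Baier, Jaidee, Stevens and Ward~\cite{BJSW} asked how freely the dynamics of these maps can vary, and studied the weighted count of closed orbits
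\[
\mertens_T(N)=\sum_{|\tau|\le N}{\rm e}^{-h|\tau|}.
\]
With~$h$ fixed at~$\log2$, they showed that it can be asymptotic to~$\kappa\log N$ or to~$k(\log N)^\delta$, for any~$\kappa,\delta\in(0,1)$ and~$k>0$. Orbit counts are only some of the invariants of topological conjugacy, and Miles, Staines and Ward~\cite[\S1, \S3]{MSW} pose the underlying problem of describing the conjugacy classes themselves.

The answer is known in two opposite situations. On connected abelian groups, topologically conjugate automorphisms are algebraically isomorphic (see Adler and Palais~\cite{AP} for tori, and~\cite{BW,Walters} for extensions). On totally disconnected groups, Kitchens~\cite{Kitchens} showed that an ergodic automorphism which is \emph{expansive} is conjugate to a full shift, so that only the entropy survives. We know of no earlier classification for non-expansive automorphisms of disconnected groups, even totally disconnected ones. Examples and structure theory in that setting may be found in Willis~\cite{Willis}.

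We show that these two kinds of behaviour account for the general case, and that the homoclinic points mark the boundary between them. Let~$X^0$ be the identity component of~$X$, and let~$H$ be the closure of the group of points~$x$ with~$T^nx\to e$ as~$|n|\to\infty$. The main results are these:
\begin{itemize}
\item if~$X$ is totally disconnected, then the entropy of~$H$ and the algebraic isomorphism class of~$X/H$ form a complete invariant of topological conjugacy;
\item if the entropy is finite, then the entropy and the algebraic isomorphism class of the homomorphism~$X^0\to X/H$ are invariants, and they determine the conjugacy class up to finitely many possibilities;
\item this finite ambiguity disappears on multiplying by a suitable full shift, is absent in dimension at most one, and does occur in dimension two.
\end{itemize}
The groups are not assumed to be abelian or finite-dimensional. We do not resolve Lehmer's problem, and the results hold whichever way it is answered. Groups of positive dimension with infinite entropy are not covered by the classification.

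\section{The invariants}\label{S:invariants}

A \emph{system} is a compact metrizable space with a homeomorphism, always written~$T$. Maps between systems are continuous and commute with~$T$, and~$X\cong Y$ means that there is a bijective map, or \emph{conjugacy}, from~$X$ to~$Y$. A \emph{group system} is a compact metrizable group with a continuous automorphism, and an \emph{isomorphism} of group systems is a conjugacy which is also a homomorphism. Ergodicity refers to Haar measure. We write~$h(X)$ for the topological entropy,~$\Sigma_n$ for the full shift on~$n$ symbols, and~$\Sigma_\infty$ for the full shift whose alphabet is a Cantor set.

The \emph{homoclinic group} of a group system~$X$ is
\[
\Delta(X)=\{x\in X: T^nx\to e\mbox{ as }|n|\to\infty\}.
\]
It is normal, since~$X$ has a bi-invariant metric. We put
\[
H_X=\overline{\Delta(X)},\qquad W_X=X/H_X.
\]
Our starting point is that homoclinic points are the only source of non-algebraic maps.

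\begin{theorem}\label{thm:rigid}
Let~$X$ be an ergodic group system and let~$Y$ be a group system with~$\Delta(Y)=\{e\}$. Then every map~$\phi:X\to Y$ with~$\phi(e)=e$ is a homomorphism.
\end{theorem}

For totally disconnected groups this leads to a full answer, with no restriction on the entropy.

\begin{theorem}\label{thm:zero}
Let~$X$ and~$Y$ be ergodic, totally disconnected group systems. Then~$W_X$ is abelian, it has no non-trivial homoclinic point, and
\[
X\cong\Sigma_n\times W_X,
\]
where~$n\in\NN\cup\{\infty\}$ and~$\log n=h(H_X)$. Moreover~$X\cong Y$ if and only if~$h(H_X)=h(H_Y)$ and~$W_X$ is isomorphic to~$W_Y$.
\end{theorem}

In general the position of the identity component matters. Let
\[
\rho_X:X^0\longrightarrow W_X
\]
be the restriction of the quotient map. An \emph{isomorphism} from~$\rho_X$ to~$\rho_Y$ is a pair of isomorphisms~$\alpha:X^0\to Y^0$ and~$\beta:W_X\to W_Y$ with~$\beta\rho_X=\rho_Y\alpha$. We also put
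\[
B_X=H_X/H_X^0,\qquad \Gamma_X=(X^0\cap H_X)/H_X^0\subseteq B_X.
\]
Thus~$\Gamma_X$ is the group of components of~$\ker\rho_X$, and~$(\alpha,\beta)$ induces an isomorphism~$\alpha_*:\Gamma_X\to\Gamma_Y$. If~$X$ is ergodic with finite entropy, we will see that~$X^0$ is central,~$W_X$ is abelian,~$B_X$ is conjugate to a full shift, and~$\Gamma_X$ is finite.

\begin{theorem}\label{thm:stable}
For ergodic group systems~$X$ and~$Y$ with finite entropy, the following are equivalent:
\begin{enumerate}
\item $h(X)=h(Y)$ and~$\rho_X$ is isomorphic to~$\rho_Y$;
\item $X\times\Sigma_n\cong Y\times\Sigma_n$ for some~$n\in\NN$;
\item $X\times\Sigma_n\cong Y\times\Sigma_n$ for~$n=|\Gamma_X|$.
\end{enumerate}
\end{theorem}

We call such systems \emph{stably conjugate}. Stable conjugacy is close to conjugacy, and often coincides with it.

\begin{theorem}\label{thm:finite}
Let~$X$ be an ergodic group system with finite entropy. The ergodic group systems stably conjugate to~$X$ fall into finitely many conjugacy classes. If~$\Gamma_X$ is cyclic, and in particular if~$\dim X\le1$, then they are all conjugate to~$X$.
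\end{theorem}

The bound on the dimension cannot be improved.

\begin{theorem}\label{thm:example}
There are ergodic abelian group systems of dimension two, with finite entropy, which are stably conjugate but not conjugate.
\end{theorem}

The last three theorems are deduced from an exact criterion, which confines everything that is not algebraic to the action of a finite group on a full shift.

\begin{theorem}\label{thm:exact}
Let~$X$ and~$Y$ be ergodic group systems with finite entropy. Then~$X\cong Y$ if and only if there are an isomorphism~$(\alpha,\beta)$ from~$\rho_X$ to~$\rho_Y$ and a conjugacy~$\psi:B_X\to B_Y$ such that
\begin{equation}\label{eqn:equivariant}
\psi(b\gamma)=\psi(b)\alpha_*(\gamma)\qquad\mbox{for all }b\in B_X,\ \gamma\in\Gamma_X.
\end{equation}
\end{theorem}

We do not determine the number of conjugacy classes in a stable class when~$\Gamma_X$ is not cyclic. We do determine which homomorphisms occur as invariants.

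\begin{proposition}\label{prop:range}
Let~$\rho:A\to W$ be a homomorphism of abelian group systems with finite entropy, and let~$J=\ker\rho$. Then~$\rho$ is isomorphic to~$\rho_X$, for some ergodic~$X$ with finite entropy, if and only if
\begin{enumerate}
\item $W$ is ergodic and~$\Delta(W)$ is trivial;
\item $A$ is connected and~$\rho(A)=W^0$;
\item $J/J^0$ is finite and~$\Delta(J^0)$ is dense in~$J^0$.
\end{enumerate}
\end{proposition}

The proofs combine two facts. Theorem~\ref{thm:rigid} shows that the group law of~$W_X$ can be recovered from the dynamics. On the other hand, every extension of a zero-dimensional system by~$H_X$ has a section commuting with~$T$, and such sections are used to build conjugacies. The second fact is a topological counterpart of Lind's measurable splitting theorem for skew products~\cite{Lind}.

\subsubsection*{Notation}

A \emph{subsystem} of a group system is a closed subgroup~$G$ with~$TG=G$. For a finite group~$K$, the group~$K^\ZZ$ carries the shift~$(Tx)_i=x_{i+1}$. A totally disconnected group system is \emph{expansive} if it has an open normal subgroup~$U$ with~$\bigcap_{n\in\ZZ}T^nU=\{e\}$, or equivalently if it is isomorphic to a subsystem of some~$K^\ZZ$. We write~$\TT=\RR/\ZZ$ and~$R=\ZZ[t^{\pm1}]$. The dual~$\widehat G$ of an abelian group system is an~$R$-module, with~$ta=a\circ T$. The number of points of~$X$ fixed by~$T^n$ is~$\fix_X(n)$. We use freely the addition formula~$h(X)=h(G)+h(X/G)$, for~$G$ a normal subsystem, due to Yuzvinski\u\i~\cite{Yuz}.

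\section{Rigidity and splitting}\label{S:tools}

Jaworski~\cite{Jaworski} showed that, in any group system, the closure of
\[
\{x:T^nx\to e\mbox{ as }n\to+\infty\}
\]
is the largest subsystem on which~$T$ is ergodic. This is all that is needed for rigidity.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Define a map~$\delta:X\times X\to Y$ by
\[
\delta(x,x')=\phi(xx')\phi(x')^{-1}\phi(x)^{-1},
\]
so that~$\delta(x,e)=\delta(e,x')=e$. Suppose that~$T^nx\to e$ as~$n\to+\infty$ and~$T^nx'\to e$ as~$n\to-\infty$. By uniform continuity,
\[
T^n\delta(x,x')=\delta(T^nx,T^nx')\longrightarrow e
\]
as~$|n|\to\infty$, so~$\delta(x,x')=e$. By Jaworski's theorem, applied to~$T$ and to~$T^{-1}$, such pairs~$(x,x')$ are dense in~$X\times X$. Hence~$\delta$ is trivial.
\end{proof}

To locate homoclinic points in connected groups we lift them to real sequences, as in Lind and Schmidt~\cite{LS}.

\begin{lemma}\label{lem:lambda}
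Let~$G$ be an abelian group system, and let~$L\subseteq\widehat G$ be a submodule annihilated by a non-zero~$f\in\ZZ[t]$. Each~$x\in\Delta(G)$ determines an~$R$-linear map~$\lambda_x:L\to R/fR$ with the following properties.
\begin{enumerate}
\item If~$\lambda_x(a)=0$, then~$a(x)=0$.
\item If~$f=f_1f_2$ in~$\RR[t]$ and all roots of~$f_1$ have modulus one, then~$f_2$ annihilates the image of~$\lambda_x$ in~$(R/fR)\otimes\RR$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let~$t$ act on two-sided sequences by the shift, and identify the finitely supported integer sequences with~$R$. Call a sequence \emph{null} if it tends to zero in both directions. For~$a\in L$, lift~$(a(T^kx))_{k\in\ZZ}$ to a real null sequence~$w$. Then~$fw$ is a null sequence of integers, so lies in~$R$. Two lifts differ by an element of~$R$, so~$\lambda_x(a)=fw+fR$ is well defined and~$R$-linear.

If~$\lambda_x(a)=0$, then the lift may be chosen with~$fw=0$. Each operator~$t-\theta$ with~$\theta\in\mathbb C$ is injective on complex null sequences, so~$w=0$. This proves~(i).

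If~$|\theta|=1$, the sequence~$v$ is null, and~$(t-\theta)v$ is finitely supported, then~$|v_k|$ is eventually constant in both directions, so~$v$ is finitely supported. Applying this once for each root of~$f_1$ shows that~$f_2w\in\RR[t^{\pm1}]$. Thus~$f_2\cdot fw\in f\RR[t^{\pm1}]$, which is~(ii).
\end{proof}

An \emph{action} of a group system~$G$ on a system~$V$ is a continuous right action with~$T(vg)=T(v)T(g)$. If the action is free, we call~$V\to V/G$ a~\emph{$G$-extension}. A \emph{section} is a right inverse of this map which is itself a map of systems; given a section~$s$, the formula~$(z,g)\mapsto s(z)g$ defines a conjugacy~$V/G\times G\to V$. We say that~$G$ is \emph{splitting} if every~$G$-extension of a zero-dimensional system has a section.

Let~$V\to Z$ be a~$G$-extension with~$Z$ zero-dimensional. It is an open surjection, so by Michael's selection theorem~\cite{Michael} it has a continuous right inverse~$s$, which need not commute with~$T$. Then~$Ts(z)=s(Tz)c(z)$ for a continuous function~$c:Z\to G$. For a continuous function~$b:Z\to G$, the product~$s(z)b(z)$ is a section exactly when
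\begin{equation}\label{eqn:cohom}
b(Tz)=c(z)\,T(b(z))\qquad\mbox{for all }z\in Z.
\end{equation}

By a \emph{chain} in~$G$ we mean a sequence of subsystems~$G=G_0\supseteq G_1\supseteq\cdots$, each normal in its predecessor, with trivial intersection. Its \emph{factors} are the groups~$G_{j-1}/G_j$.

\begin{lemma}\label{lem:split}
\begin{enumerate}
\item For~$K$ a finite group,~$K^\ZZ$ is splitting.
\item If~$G$ has a chain whose factors are splitting, then~$G$ is splitting.
\item If~$G$ is a normal subsystem of~$X$ and is splitting, then~$\Delta(X)$ maps onto~$\Delta(X/G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For~$G=K^\ZZ$, equation~\eqref{eqn:cohom} reads~$b_i(Tz)=c_i(z)b_{i+1}(z)$ for~$i\in\ZZ$. Put~$b_0=e$ and solve recursively in both directions. This proves~(i).

For~(ii), let~$V\to Z$ be a~$G$-extension with~$Z$ zero-dimensional. We construct closed invariant sets~$V=V_0\supseteq V_1\supseteq\cdots$ such that~$V_j$ meets each fibre in one~$G_j$-orbit. Given~$V_{j-1}$, the map~$V_{j-1}/G_j\to Z$ is a~$G_{j-1}/G_j$-extension, and we let~$V_j$ be the preimage in~$V_{j-1}$ of the image of a section. The closed invariant set~$\bigcap_jV_j$ meets each fibre in one point, so is the image of a section.

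For~(iii), let~$y\in\Delta(X/G)$. The system~$\{e\}\cup\{T^ny:n\in\ZZ\}$ is compact and countable, hence zero-dimensional, so~$X\to X/G$ has a section~$s$ over it. The point~$s(e)\in G$ is fixed by~$T$, and~$s(y)s(e)^{-1}$ is a homoclinic lift of~$y$.
\end{proof}

We will mostly use the splitting property in the following form.

\begin{lemma}\label{lem:lift}
Let a group system~$A$ act on systems~$V$,~$V'$ and~$V''$, freely on~$V$, with~$V/A$ zero-dimensional. Let~$\pi:V'\to V''$ be an~$A$-equivariant~$G$-extension, where~$G$ is splitting and the actions of~$A$ and~$G$ on~$V'$ commute. Then every~$A$-equivariant map~$g:V\to V''$ lifts to an~$A$-equivariant map~$V\to V'$.
\end{lemma}

\begin{proof}
Let~$P=\{(v,v'):g(v)=\pi(v')\}$, with~$A$ acting diagonally and~$G$ acting on the second coordinate. Since~$A$ acts freely on~$V$, the map~$P/A\to V/A$ is a~$G$-extension. The preimage in~$P$ of the image of a section is closed, is invariant under~$T$ and~$A$, and contains exactly one point above each~$v\in V$. It is the graph of the required lift.
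\end{proof}

To apply these lemmas we need to know the structure of groups with dense homoclinic points. The proof of the next result is postponed to~\S\ref{S:structure}.

\begin{proposition}\label{prop:structure}
\begin{enumerate}
\item Let~$G$ be a totally disconnected group system with~$\Delta(G)$ dense. Then~$G$ has a chain whose factors are isomorphic to~$K_j^\ZZ$, for finite groups~$K_j$. If~$h(G)<\infty$, then~$G$ is expansive and the chain reaches~$\{e\}$ in finitely many steps.
\item Let~$G$ be a connected abelian group system with finite entropy and with~$\Delta(G)$ dense. Then~$G$ is splitting, and~$\widehat G$ has projective dimension at most one over~$R$.
\item Let~$X$ be an ergodic group system with finite entropy. Then~$X^0$ is central in~$X$, the group~$\Delta(H_X^0)$ is dense in~$H_X^0$, and~$\Gamma_X$ is finite.
\end{enumerate}
\end{proposition}

\begin{corollary}\label{cor:structure}
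\begin{enumerate}
\item A totally disconnected group system~$G$ with~$\Delta(G)$ dense is splitting, and~$G\cong\Sigma_n$, where~$n\in\NN\cup\{\infty\}$ and~$\log n=h(G)$.
\item Let~$X$ be an ergodic group system which is totally disconnected or has finite entropy. Then~$H_X$ is splitting,~$\Delta(W_X)$ is trivial, and~$W_X$ is abelian.
\end{enumerate}
\end{corollary}

\begin{proof}
In~(i), take the chain given by Proposition~\ref{prop:structure}(i). By Lemma~\ref{lem:split},~$G$ is splitting. Each map of coset spaces~$G/G_j\to G/G_{j-1}$ is a~$K_j^\ZZ$-extension of a zero-dimensional system, so there is a conjugacy~$G/G_j\cong G/G_{j-1}\times K_j^\ZZ$ over~$G/G_{j-1}$. In the inverse limit we obtain~$G\cong(\prod_jK_j)^\ZZ$, and the alphabet is either finite or a Cantor set.

In~(ii), the group~$B_X$ is splitting by~(i), and~$H_X^0$ is either trivial or is splitting by Proposition~\ref{prop:structure}(ii) and~(iii). So~$H_X$ is splitting. By Lemma~\ref{lem:split}(iii),~$\Delta(W_X)$ is the image of~$\Delta(X)$, and is therefore trivial. Theorem~\ref{thm:rigid} now shows that~$x\mapsto x^{-1}$ is a homomorphism of~$W_X$, so~$W_X$ is abelian.
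\end{proof}

For totally disconnected groups, the fact that~$W_X$ is abelian is due to Willis~\cite{Willis}.

\section{Totally disconnected groups}\label{S:zero}

If~$\phi:X\to Y$ is a conjugacy of group systems, then~$\phi(e)$ is fixed by~$T$, so~$x\mapsto\phi(e)^{-1}\phi(x)$ is also a conjugacy. We may therefore always assume that~$\phi(e)=e$.

\begin{lemma}\label{lem:beta}
Let~$X$ and~$Y$ be ergodic group systems, each of which is totally disconnected or has finite entropy, and let~$\phi:X\to Y$ be a conjugacy with~$\phi(e)=e$. Then~$\phi(H_X)=H_Y$, and there is an isomorphism~$\beta:W_X\to W_Y$ with~$\beta(xH_X)=\phi(x)H_Y$ for all~$x\in X$.
\end{lemma}

\begin{proof}
Clearly~$\phi(\Delta(X))=\Delta(Y)$, so~$\phi(H_X)=H_Y$. By Corollary~\ref{cor:structure}(ii) and Theorem~\ref{thm:rigid}, the composite~$X\to Y\to W_Y$ is a homomorphism. It is surjective, and its kernel is~$\phi^{-1}(H_Y)=H_X$.
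\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zero}]
The map~$X\to W_X$ is an~$H_X$-extension of a zero-dimensional system. By Corollary~\ref{cor:structure},
\[
X\cong H_X\times W_X\cong\Sigma_n\times W_X,
\]
and~$W_X$ has the stated properties. So the two invariants determine the conjugacy class. That they are invariants is Lemma~\ref{lem:beta}.
\end{proof}

\begin{remark}
The theorem detects a continuum of systems that no orbit count can separate. For an infinite set~$S$ of irreducible polynomials in~$\FF_2[t]$, not containing~$t$, let~$M_S\subseteq\FF_2(t)$ be the~$R$-module generated by~$\{1/f:f\in S\}$, and let~$X_S$ be its dual. As a module over~$\FF_2[t^{\pm1}]$,~$M_S$ is an increasing union of free modules of rank one, and its localization at each maximal ideal is free of rank one. Hence~$X_S$ is ergodic, with
\[
h(X_S)=\log2,\qquad\fix_{X_S}(n)=2^n\quad\mbox{for all }n\ge1.
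\]
A homoclinic point~$x$ gives an~$R$-linear map~$a\mapsto(a(T^kx))_k$ from~$M_S$ to~$\FF_2[t^{\pm1}]$. This vanishes, because the image of~$1$ is divisible by every~$f\in S$. So~$\Delta(X_S)$ is trivial. A non-zero~$R$-linear map~$M_{S'}\to M_S$ is multiplication by a rational function, and forces~$S'\setminus S$ to be finite. Now let~$S$ run through a continuum of infinite sets with pairwise finite intersections. By Theorem~\ref{thm:rigid}, every map between two different systems~$X_S$ is constant, although they all have the entropy and the closed orbit counts of~$\Sigma_2$.
\end{remark}

\section{Groups with finite entropy}\label{S:finiteentropy}

We use a theorem of van Kampen~\cite{vK}: a continuous function~$g:A\to\TT$ on a compact connected abelian group is the sum of a unique character~$[g]$ and a function which lifts continuously to~$\RR$. It follows that a continuous function~$\phi:A\to A'$ between two such groups determines a homomorphism~$A\to A'$, dual to~$\chi\mapsto[\chi\circ\phi]$. This construction respects composition and does not change homomorphisms.

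\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Suppose first that~$\phi:X\to Y$ is a conjugacy with~$\phi(e)=e$, and let~$\beta$ be given by Lemma~\ref{lem:beta}. The restriction of~$\phi$ is a conjugacy between the abelian groups~$X^0$ and~$Y^0$, so the homomorphism~$\alpha:X^0\to Y^0$ that it determines is an isomorphism of group systems. For each character~$\chi$ of the abelian group~$W_Y$ we have
\[
\chi\rho_Y\alpha=[\chi\rho_Y\phi]=[\chi\beta\rho_X]=\chi\beta\rho_X,
\]
so~$\rho_Y\alpha=\beta\rho_X$. Hence, for~$x\in X$ and~$a\in X^0$, the element
\[
\alpha(a)^{-1}\phi(x)^{-1}\phi(xa)
\]
lies in~$H_Y$. It depends continuously on~$a$ and is trivial when~$a=e$, so it lies in~$H_Y^0$. The conjugacy~$\phi:H_X\to H_Y$ induces a conjugacy~$\psi:B_X\to B_Y$ of the spaces of components, and we have just shown that it satisfies~\eqref{eqn:equivariant}.

For the converse, use~$\alpha$ and~$\beta$ to make the identifications
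\[
A=X^0=Y^0,\qquad W=W_X=W_Y,\qquad J=\ker\rho_X=\ker\rho_Y.
\]
Then~$H_X^0=J^0=H_Y^0$ and~$\Gamma_X=\Gamma_Y=J/J^0$, which we call~$\Gamma$. Put~$X'=X/J^0$,~$Y'=Y/J^0$ and~$A'=A/J^0$. Then~$A'$ is central in~$X'$ and in~$Y'$, and
\[
X'/B_X=W=Y'/B_Y,\qquad A'\cap B_X=\Gamma=A'\cap B_Y.
\]
We first construct an~$A'$-equivariant conjugacy~$X'\to Y'$.

The map~$X'/A'\to X'/A'B_X$ is a~$B_X/\Gamma$-extension of a zero-dimensional system, so it has a section by Corollary~\ref{cor:structure}(i). Let~$E\subseteq X'$ be the preimage of the image of this section. It is closed and invariant, and it meets each coset of~$A'B_X$ in exactly one coset of~$A'$. Hence~$E\to W$ is surjective and its fibres are the cosets of~$\Gamma$ in~$E$.

Since~$E/A'$ is zero-dimensional, we may apply Lemma~\ref{lem:lift} to the~$B_Y$-extension~$Y'\to W$. This gives an~$A'$-equivariant map~$\eta:E\to Y'$ lying over~$W$. The maps
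\[
\begin{aligned}
E\times B_X&\to X', &\qquad (v,b)&\mapsto vb,\\
E\times B_Y&\to Y', &\qquad (v,b)&\mapsto\eta(v)b
\end{aligned}
\]
are surjective, and in both cases the fibres are the sets~$\{(v\gamma,\gamma^{-1}b):\gamma\in\Gamma\}$. By~\eqref{eqn:equivariant} and the centrality of~$A'$, the formula
\[
\phi'(vb)=\eta(v)\psi(b)
\]
therefore defines an~$A'$-equivariant conjugacy~$\phi':X'\to Y'$.

Finally,~$J^0$ is splitting by Proposition~\ref{prop:structure}, and~$X/A$ is zero-dimensional. Applying Lemma~\ref{lem:lift} to the~$J^0$-extension~$Y\to Y'$, we lift the composite~$X\to X'\to Y'$ to an~$A$-equivariant map~$\phi:X\to Y$. It induces a bijection~$X/A\to Y/A$, and is bijective on each coset of~$A$ by equivariance. So it is a conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stable}]
Regard~$\Sigma_n$ as the group~$(\ZZ/n\ZZ)^\ZZ$. Then~$X\times\Sigma_n$ is ergodic, its invariant~$\rho$ is~$\rho_X$, and~$B_{X\times\Sigma_n}=B_X\times\Sigma_n$, with~$\Gamma_X$ contained in the first factor. So~(ii) implies~(i) by Theorem~\ref{thm:exact}, and of course~(iii) implies~(ii).

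Assume~(i), and identify~$\Gamma_X$ and~$\Gamma_Y$ with a single group~$\Gamma$ by means of~$\alpha_*$. In the formula
\[
h(X)=h(H_X^0)+h(B_X)+h(W_X),
\]
the first and last terms on the right are determined by~$\rho_X$. Hence~$h(B_X)=h(B_Y)=\log N$, say.

Let~$B$ be either of~$B_X$ and~$B_Y$. Put~$U=\Gamma^\ZZ$, and embed~$\Gamma$ as a subsystem of~$U$ by~$\gamma\mapsto(T^i\gamma)_{i\in\ZZ}$. Both~$B$ and~$U$ are splitting, and contain~$\Gamma$ as a central subgroup. By Lemma~\ref{lem:lift}, with~$V''$ a point, there are~$\Gamma$-equivariant maps~$\mu:B\to U$ and~$\nu:U\to B$. On~$B\times U$, the conjugacy
\[
(b,u)\longmapsto(b,u\mu(b))
\]
carries the action of~$\Gamma$ on the first coordinate to the diagonal action, and
\[
(b,u)\longmapsto(b\nu(u)^{-1},u)
\]
carries the diagonal action to the action on the second coordinate. Since~$B\cong\Sigma_N$, it follows that~$B\times\Sigma_{|\Gamma|}$, with~$\Gamma$ acting on~$B$, is equivariantly conjugate to~$\Sigma_N\times U$, with~$\Gamma$ acting on~$U$. The latter is the same for~$X$ and for~$Y$, so Theorem~\ref{thm:exact} gives~(iii).
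\end{proof}

\begin{remark}
The invariant~$\rho_X$ cannot be replaced by the pair~$X^0$,~$X/X^0$. Following~\cite{BJSW}, let~$A$ be the dual of~$\ZZ[1/p:p\in S]$, where~$S$ is a set of primes containing~$2$, and let~$T$ be multiplication by~$2$. For a prime~$q\notin S$, embed the~$q$-torsion subgroup~$A[q]=\FF_q$ in~$B=\FF_q^\ZZ$ by~$\gamma\mapsto(2^i\gamma)_i$. Let~$X$ be the quotient of~$A\times B$ in which the two copies of~$A[q]$ are identified. Then~$X^0=A$, and~$X/X^0=B/\ker(T-2)$ is isomorphic to~$B$. If~$S=\{2\}$, then~$A$ is the expansive dyadic solenoid, whose homoclinic points are dense. In this case~$W_X$ and~$\Gamma_X$ are trivial, and~$X\cong A\times B$. If~$S$ contains an odd prime~$p$, then~$\Delta(A)$ is trivial by Lemma~\ref{lem:lambda}, since~$R/(t-2)=\ZZ[1/2]$ has no non-zero~$p$-divisible subgroup. As~$X/B=A/A[q]$ is isomorphic to~$A$, we get~$H_X=B$ and~$\ker\rho_X=A[q]$. So~$X$ is not even stably conjugate to~$A\times B$.
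\end{remark}

\section{Finitely many classes}\label{S:finite}

To count the possibilities left open by Theorem~\ref{thm:exact}, we put the action of~$\Gamma_X$ on~$B_X$ into a normal form.

\begin{lemma}\label{lem:normal}
Let~$B$ be a totally disconnected group system with~$\Delta(B)$ dense and~$h(B)=\log N<\infty$, and let~$\Gamma$ be a finite central subsystem. Then there is a function~$c:\{1,\dots,N\}\to\Gamma$ such that~$B$ is~$\Gamma$-equivariantly conjugate to~$\Sigma_N\times\Gamma$ with the homeomorphism
\begin{equation}\label{eqn:skew}
T(a,\gamma)=\bigl(Ta,\;c(a_0)T(\gamma)\bigr),
\end{equation}
where~$\Gamma$ acts by translation in the second coordinate.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:structure}(i), there is a chain~$B/\Gamma=G_0\supseteq\dots\supseteq G_r=\{e\}$ with factors~$K_1^\ZZ,\dots,K_r^\ZZ$. The set~$K=K_1\times\dots\times K_r$ has~$N$ elements, and we use it as the alphabet of~$\Sigma_N$, writing~$a_i=(a_{1,i},\dots,a_{r,i})$.

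For~$k\in K_j$, the point of~$K_j^\ZZ$ with~$k$ in coordinate~$0$ and~$e$ elsewhere is homoclinic. Since~$G_j$ is splitting, it lifts to some~$g_j(k)\in\Delta(G_{j-1})$. In a totally disconnected compact group an ordered product converges whenever its terms tend to~$e$, and the convergence is uniform if they do so uniformly. Hence
\[
(k_i)_{i\in\ZZ}\longmapsto\prod_{i\in\ZZ}T^{-i}g_j(k_i),
\]
with the factors in increasing order of~$i$, is a section of~$G_{j-1}\to K_j^\ZZ$. It follows that
\[
\Theta(a)=\prod_{j=1}^r\ \prod_{i\in\ZZ}T^{-i}g_j(a_{j,i})
\]
defines a conjugacy~$\Theta:\Sigma_N\to B/\Gamma$.

Each~$g\in\Delta(B/\Gamma)$ has lifts~$g^+,g^-\in B$ with~$T^ng^\pm\to e$ as~$n\to\pm\infty$. To see this, choose an open subgroup~$U$ of~$B$ with~$U\cap\Gamma=\{e\}$. For large~$|n|$, the point~$T^ng$ has a unique lift~$u_n\in U$, and~$u_n\to e$. By uniqueness,~$Tu_n=u_{n+1}$ for large~$|n|$, and we take~$g^\pm=T^{-n}u_n$ with~$\pm n$ large. Now
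\[
s(a)=\prod_{j=1}^r\Bigl(\,\prod_{i<0}T^{-i}g_j(a_{j,i})^+\prod_{i\ge0}T^{-i}g_j(a_{j,i})^-\Bigr)
\]
is a continuous lift of~$\Theta$ to~$B$. The products~$Ts(a)$ and~$s(Ta)$ have the same factors, except that~$Tg_j(a_{j,0})^-$ appears in the first where~$Tg_j(a_{j,0})^+$ appears in the second. These differ by elements of the central subgroup~$\Gamma$ which depend only on~$a_0$. So~$Ts(a)=s(Ta)c(a_0)$ for some~$c:K\to\Gamma$, and~$(a,\gamma)\mapsto s(a)\gamma$ is the required conjugacy.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
Put~$\Gamma=\Gamma_X$ and~$\log N=h(B_X)$. For each ergodic~$Y$ stably conjugate to~$X$, choose an isomorphism from~$\rho_X$ to~$\rho_Y$, and use it to identify~$\Gamma_Y$ with~$\Gamma$. We saw in the proof of Theorem~\ref{thm:stable} that~$h(B_Y)=\log N$, so Lemma~\ref{lem:normal} attaches to~$Y$ a function~$c:\{1,\dots,N\}\to\Gamma$. By Theorem~\ref{thm:exact}, two systems whose functions agree up to a permutation of~$\{1,\dots,N\}$ are conjugate. So there are at most~$|\Gamma|^N$ classes.

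The function~$c$ is constrained by the periodic points. For a complex character~$\chi$ of~$\Gamma$, put
\[
\sigma(\chi)=\sum_{a=1}^N\chi(c(a)),\qquad \Pi(\chi)=\prod_{i=0}^{q-1}\sigma(\chi\circ T^i),
\]
where~$q$ is the order of~$T$ on~$\Gamma$. Let~$n=qk$ with~$k\ge1$. The point~$(a,\gamma)$ is fixed by the~$n$th power of~\eqref{eqn:skew} if and only if~$T^na=a$ and~$\prod_{i=0}^{n-1}T^{n-1-i}c(a_i)=e$. Since~$B_Y\cong\Sigma_N$, orthogonality of characters gives
\[
N^{n}=\fix_{B_Y}(n)=\sum_\chi\Pi(\chi)^k.
\]
The trivial character contributes~$N^n$. So all the power sums of the remaining numbers~$\Pi(\chi)$ vanish, and~$\Pi(\chi)=0$ for every~$\chi\ne1$.

If~$\Gamma$ is cyclic, then~$T$ acts on it by~$\gamma\mapsto\gamma^m$ with~$m$ coprime to~$|\Gamma|$. Each~$\sigma(\chi\circ T^i)$ is then a Galois conjugate of~$\sigma(\chi)$, so~$\sigma(\chi)=0$ for every~$\chi\ne1$. This means that~$c$ takes each value in~$\Gamma$ exactly~$N/|\Gamma|$ times, and there is only one class.

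Finally,~$\Gamma$ is a finite subgroup of the connected abelian group~$X^0/H_X^0$. If~$\dim X\le1$, then~$\widehat\Gamma$ is a finite quotient of a subgroup of~$\QQ$, so~$\Gamma$ is cyclic.
\end{proof}

\section{Examples in dimension two}\label{S:example}

The obstruction used here comes from the sign and gyration numbers of Boyle and Krieger~\cite{BK}. We need only the following case of a theorem of Kim, Roush and Wagoner~\cite{KRW} (see also~\cite[\S7]{BS}). Let~$\psi$ be a self-conjugacy of a mixing shift of finite type which acts trivially on the dimension group. Then the second gyration number of~$\psi$ is equal, in~$\ZZ/2\ZZ$, to the parity of the permutation that~$\psi$ induces on the fixed points. To define the second gyration number, choose one point in each orbit of length two, and count modulo~$2$ the chosen points whose image is not a chosen point. It is therefore the parity of the permutation induced on the points of least period two.

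\begin{lemma}\label{lem:even}
Every self-conjugacy of~$\Sigma_5$ induces an even permutation of the~$25$ points fixed by~$T^2$.
\end{lemma}

\begin{proof}
The dimension group of~$\Sigma_5$ is~$\ZZ[1/5]$, and its order-preserving automorphisms are the multiplications by powers of~$5$. All of these are induced by powers of~$T$. So every self-conjugacy is the product of a power of~$T$ and one acting trivially on the dimension group. The latter induces an even permutation by the theorem just quoted, and~$T$ induces a product of ten transpositions.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
Let~$D=\ZZ[1/11,1/19]$, and let~$A=\widehat D\times\widehat D$, with~$T$ acting as multiplication by~$11$ on the first factor and by~$19$ on the second. This is an ergodic, connected, two-dimensional system with entropy~$\log209$. There is no non-zero homomorphism from~$D$ to~$\ZZ[1/11]$ or to~$\ZZ[1/19]$, so~$\Delta(A)$ is trivial by Lemma~\ref{lem:lambda}. The~$5$-torsion subgroup is~$A[5]=\FF_5\times\FF_5$, with~$T(a,b)=(a,-b)$, and multiplication by~$5$ shows that~$A/A[5]$ is isomorphic to~$A$.

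Let~$B=\FF_5^\ZZ$. For~$u\in\{1,2\}$, the formula
\[
\iota_u(a,b)=\bigl(a+(-1)^iub\bigr)_{i\in\ZZ}
\]
defines an isomorphism from~$A[5]$ to the subsystem of points of~$B$ fixed by~$T^2$. Put
\[
X_u=(A\times B)\big/\{(v,-\iota_u(v)):v\in A[5]\}.
\]
This is an ergodic abelian system of dimension two, with entropy~$\log1045$. Both~$A$ and~$B$ embed in it, and they meet in~$A[5]$. We have~$X_u^0=A$. Since~$\Delta(B)$ is dense in~$B$ and~$X_u/B=A/A[5]$ has no non-trivial homoclinic point, we also have~$H_{X_u}=B$. So~$\rho_{X_u}$ is the quotient map~$A\to A/A[5]$ for both values of~$u$, and~$X_1\times\Sigma_{25}\cong X_2\times\Sigma_{25}$ by Theorem~\ref{thm:stable}.

Suppose that~$X_1\cong X_2$. By Theorem~\ref{thm:exact}, there are an automorphism~$\alpha$ of the group system~$A$ and a self-conjugacy~$\psi$ of~$B$ with
\[
\psi(x+\iota_1(v))=\psi(x)+\iota_2(\alpha v)\qquad\mbox{for all }x\in B,\ v\in A[5].
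\]
Subtracting the fixed point~$\psi(0)$, we may assume that~$\psi(0)=0$. The dual of~$\alpha$ is an automorphism of~$D^2$ commuting with~$\operatorname{diag}(11,19)$, so it is diagonal, with units of~$D$ as entries. Every unit~$\pm11^i19^j$ is congruent to~$\pm1$ modulo~$5$. Therefore, in the coordinates given by~$\iota_1$, the map~$\psi$ acts on the points fixed by~$T^2$ as
\[
(a,b)\longmapsto(\pm a,\pm2b),
\]
for some choice of the two signs. Changing the sign of~$a$ is a product of ten transpositions, while multiplying~$b$ by~$2$ or by~$-2$ is a product of five cycles of length four. So this permutation is odd, contradicting Lemma~\ref{lem:even}.
\end{proof}

\section{The range of the invariant}\label{S:range}

\begin{proof}[Proof of Proposition~\ref{prop:range}]
The conditions are necessary by Proposition~\ref{prop:structure}(iii) and Corollary~\ref{cor:structure}(ii), together with the fact that a surjection of compact groups maps identity component onto identity component.

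For the converse we use the following observation. Let~$G$ and~$V\subseteq V'$ be abelian group systems, and suppose that~$\widehat G$ has projective dimension at most one. Then
\[
\Ext^1_R(\widehat G,\widehat{V'})\longrightarrow\Ext^1_R(\widehat G,\widehat V)
\]
is surjective. By duality, every exact sequence~$0\to G\to E\to V\to0$ of abelian group systems is the restriction of one of the form~$0\to G\to E'\to V'\to0$.

Put~$\Gamma=J/J^0$, embedded in~$\Gamma^\ZZ$ as before. By Proposition~\ref{prop:structure}(ii), the observation applies with~$G=J^0$, and gives an abelian system~$H\supseteq J$ with~$H/J^0=\Gamma^\ZZ$. By Lemma~\ref{lem:split}(iii),~$\Delta(H)$ maps onto~$\Delta(\Gamma^\ZZ)$, and it contains~$\Delta(J^0)$, so it is dense in~$H$. The dual of~$\Gamma^\ZZ$ is a direct sum of modules~$R/mR$, so~$\widehat H$ has projective dimension at most one.

The quotient of~$A\times H$ in which the two copies of~$J$ are identified is an extension of~$W^0$ by~$H$. By the observation, it is contained in an abelian system~$X$ with~$X/H=W$, which has finite entropy. Since~$\Delta(W)$ is trivial,~$H_X=H$. The group~$X/A$ is an extension of~$W/W^0$ by~$\Gamma^\ZZ/\Gamma$, so is totally disconnected. Hence~$X^0=A$ and~$\rho_X=\rho$. A character of~$X$ which is periodic under~$T$ vanishes on~$\Delta(X)$, so it comes from~$W$ and is trivial. Thus~$X$ is ergodic.
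\end{proof}

\section{Groups with dense homoclinic points}\label{S:structure}

We now prove Proposition~\ref{prop:structure}. Of the results above, only Lemmas~\ref{lem:lambda} and~\ref{lem:split} will be used. The expansive case of part~(i) is a form of Kitchens' theorem~\cite{Kitchens}, and we include a proof of the version we need.

\begin{lemma}\label{lem:expansive}
An expansive, totally disconnected group system~$G$ with~$\Delta(G)$ dense has a finite chain whose factors are of the form~$K^\ZZ$, with~$K$ finite.
\end{lemma}

\begin{proof}
Embed~$G$ in~$Q^\ZZ$, with~$Q$ finite, so that its homoclinic points are its points of finite support. If~$G$ is non-trivial, let~$\ell\ge0$ be minimal such that the group~$K$ of points of~$G$ supported in~$[0,\ell]$ is non-trivial. The finite normal subgroups~$T^{-i}K$ have pairwise trivial intersections, by minimality, so they commute with each other. Hence
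\[
\theta\bigl((k_i)_{i\in\ZZ}\bigr)=\prod_{i\in\ZZ}T^{-i}k_i
\]
defines a homomorphism of group systems~$\theta:K^\ZZ\to G$, whose image~$N$ is normal. If~$\theta((k_i))=e$, then each~$p_j=\prod_{i\ge j}T^{-i}k_i$ is supported in~$[j,j+\ell-1]$, and so is trivial. Therefore~$T^{-j}k_j=p_jp_{j+1}^{-1}=e$, and~$\theta$ is injective.

Every subsystem of~$Q^\ZZ$ is a shift of finite type~\cite{Kitchens}. So, for large~$m$, the open normal subgroup~$U$ of points of~$G$ agreeing on~$[0,m]$ with a point of~$N$ satisfies~$\bigcap_nT^nU=N$. Thus~$G/N$ is expansive. It has dense homoclinic points and entropy at most~$h(G)-\log2$, so the result follows by induction.
\end{proof}

A quotient can acquire homoclinic points that do not lift, so to pass to an inverse limit we need some control of the kernels.

\begin{lemma}\label{lem:index}
Let~$G$ be a totally disconnected group system with~$\Delta(G)$ dense, and let~$N$ be a normal subsystem with~$G/N$ expansive. Then~$H_N$ has finite index in~$N$.
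\end{lemma}

\begin{proof}
The group~$H_N$ is the closure of~$\Delta(G)\cap N$, so is normal in~$G$. Dividing by it, we may assume that~$G$ has a dense invariant subgroup~$D$, consisting of homoclinic points, with~$D\cap N=\{e\}$. We must show that~$N$ is finite.

Let~$q:G\to Q^\ZZ$ be a homomorphism of group systems with kernel~$N$, where~$Q$ is finite. For an interval~$I$, let~$D_I$ be the group of~$d\in D$ with~$q(d)$ supported in~$I$. Each~$d\in D$ lies in some~$D_I$ with~$I$ bounded, and these groups are finite because~$q$ is injective on~$D$. The subgroups~$\{q(d)_0:d\in D_{[-\ell,0]}\}$ of~$Q$ increase with~$\ell$. Fix~$\ell$ from which they are constant, and put~$A_i=D_{[i,i+\ell]}=T^{-i}A_0$. If~$a<b$ and~$d\in D_{[a,b+\ell]}$, then by the choice of~$\ell$ there is~$u\in A_b$ with~$q(u)_{b+\ell}=q(d)_{b+\ell}$, so that~$du^{-1}\in D_{[a,b-1+\ell]}$. By induction,
\begin{equation}\label{eqn:product}
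D_{[a,b+\ell]}=A_aA_{a+1}\cdots A_b\qquad\mbox{for all }a\le b.
\end{equation}

Let~$U$ be any open normal subgroup of~$G$. Since~$A_0$ is a finite set of homoclinic points, there is~$L>\ell$ with~$A_i\subseteq U$ for~$|i|\ge L$. By~\eqref{eqn:product},
\begin{equation}\label{eqn:tails}
D_{(L,\infty)}\subseteq U\qquad\mbox{and}\qquad D_{(-\infty,-L)}\subseteq U.
\end{equation}
Let~$E$ be the set of~$d\in D$ with~$q(d)$ trivial on~$[-L,L]$. As~$D$ is dense,~$N\subseteq EU$. By~\eqref{eqn:product}, we may write each~$d\in E$ as
\[
d=d^-d^+,\qquad d^-\in D_{(-\infty,\ell)},\quad d^+\in D_{[0,\infty)}.
\]
Then~$q(d^+)$ is trivial on~$[\ell,L]$, the point~$q(d^-)$ is trivial on~$[-L,0)$, and the two are mutually inverse on~$[0,\ell)$. Suppose that~$d_1,d_2\in E$ and that~$q(d_1^+)$ and~$q(d_2^+)$ agree on~$[0,\ell)$. Then
\[
(d_1^+)^{-1}d_2^+\in D_{(L,\infty)},\qquad (d_1^-)^{-1}d_2^-\in D_{(-\infty,-L)},
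\]
so~$d_1U=d_2U$ by~\eqref{eqn:tails}. Hence~$|NU/U|\le|Q|^\ell$. This bound does not depend on~$U$, so~$N$ is finite.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}(i)]
Choose open normal subgroups~$G=U_0\supseteq U_1\supseteq\cdots$ with trivial intersection. Put~$N_n=\bigcap_{k\in\ZZ}T^kU_n$ and~$G_n=H_{N_n}$, so that the~$G_n$ form a chain of normal subsystems. The group~$G/N_n$ is expansive, and~$N_n/G_n$ is finite by Lemma~\ref{lem:index}, so~$G/G_n$ is expansive. Thus~$G_{n-1}/G_n$ is expansive, and it has dense homoclinic points because~$G_{n-1}$ does. Refining the chain by Lemma~\ref{lem:expansive} proves the first assertion. Each non-trivial factor has entropy at least~$\log2$. So if~$h(G)<\infty$, then~$G_n=\{e\}$ for some~$n$, and~$G$ is expansive.
\end{proof}

For the remaining parts, note that if~$G$ is a connected abelian group system with finite entropy, then every element of~$\widehat G$ is annihilated by a primitive polynomial in~$\ZZ[t]$. Indeed,~$\widehat G$ is torsion-free as a group, and it contains no copy of~$R$ because~$h(\TT^\ZZ)=\infty$.

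\begin{proof}[Proof of Proposition~\ref{prop:structure}(ii)]
By the last remark,~$\widehat G$ is the union of submodules~$0=L_0\subseteq L_1\subseteq\cdots$, each of finite rank as an abelian group, with every~$\widehat G/L_n$ torsion-free. Fix~$n$ with~$L_n\ne0$, and let~$f\in\ZZ[t]$ be a primitive scalar multiple of the minimal polynomial of~$t$ on~$L_n\otimes\QQ$.

Since~$\Delta(G)$ is dense, the maps~$\lambda_x:L_n\to R/fR$ of Lemma~\ref{lem:lambda} have trivial common kernel. The group~$R/fR$ is torsion-free by Gauss's lemma, so each kernel is the intersection of~$L_n$ with a subspace of~$L_n\otimes\QQ$. Hence finitely many of the kernels have trivial intersection, and the corresponding maps embed~$L_n$ in a finite power of~$R/fR$. In particular~$L_n$ is finitely generated over~$R$. Write~$f=f_1f_2$ in~$\RR[t]$, where~$f_1$ collects the roots of modulus one. By Lemma~\ref{lem:lambda}(ii),~$f_2$ annihilates~$L_n\otimes\RR$. By minimality,~$f$ has no root of modulus one.

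Now let~$M=L_n/L_{n-1}$. This is a finitely generated~$R$-module, torsion-free as a group, with~$fM=0$. The ring~$R$ is regular of dimension two, and each of its maximal ideals contains a rational prime, which is not a zero-divisor on~$M$. By the Auslander--Buchsbaum formula,~$M$ has projective dimension at most one. This holds for every~$n$, so the same is true of~$\widehat G$ by Auslander's lemma on ascending unions~\cite[Proposition~3]{Auslander}.

The annihilators of the~$L_n$ form a chain in~$G$ whose factors are the groups~$\widehat M$. By Lemma~\ref{lem:split}(ii), it is enough to show that~$\widehat M$ is splitting. Let~$Z$ be a zero-dimensional system, and let~$t$ act on functions on~$Z$ by composition with~$T$. The continuous functions~$Z\to\widehat M$ form the group~$\Hom_\ZZ(M,C(Z,\TT))$. Applying~$\Hom_R(-,C(Z,\TT))$ to the exact sequence
\[
0\longrightarrow R\otimes_\ZZ M\xrightarrow{\ t\otimes1-1\otimes t\ }R\otimes_\ZZ M\longrightarrow M\longrightarrow0
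\]
shows that the cokernel of~$b\mapsto b\circ T-T\circ b$ on this group embeds in~$\Ext_R^1(M,C(Z,\TT))$. Since~$Z$ is zero-dimensional,~$C(Z,\TT)=C(Z,\RR)/C(Z,\ZZ)$, so there is an exact sequence
\[
\Ext^1_R(M,C(Z,\RR))\longrightarrow\Ext^1_R(M,C(Z,\TT))\longrightarrow\Ext^2_R(M,C(Z,\ZZ)).
\]
The last term vanishes by the bound on the projective dimension. The function~$1/f$ has an absolutely convergent Laurent expansion on the unit circle, so~$f$ acts invertibly on~$C(Z,\RR)$. As~$fM=0$, the first term vanishes too. Hence~\eqref{eqn:cohom} always has a solution.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:structure}(iii)]
Let~$\pi$ be a continuous homomorphism from~$X$ onto a compact Lie group~$Q$. Let~$Q_n$ be the image of~$x\mapsto(\pi(T^ix))_{0\le i\le n}$, and put
\[
\Lambda_n=\{\pi(T^nx):\pi(T^ix)=e\mbox{ for }0\le i<n\}.
\]
These closed subgroups of~$Q$ decrease with~$n$, so they are eventually equal to some~$\Lambda$. The extensions to~$Q_n$ of a point of~$Q_{n-1}$ form a coset of~$\Lambda_n$. Any~$r$ distinct points of~$\Lambda$ are~$\varepsilon$-separated in a bi-invariant metric, for some~$\varepsilon>0$. It follows that~$Q_n$ contains~$r^n$ points which are~$\varepsilon$-separated in the maximum metric, and so~$h(X)\ge\log r$. Therefore~$\Lambda$ is finite.

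For large~$n$ we thus have~$\dim Q_n=\dim Q_{n-1}$. The two surjections~$Q_n\to Q_{n-1}$, which omit the last and the first coordinate, then induce isomorphisms of Lie algebras. Writing~$\Ad_n$ for the adjoint representation of~$X$ on the Lie algebra of~$Q_n$, we get
\[
\tr\Ad_{n-1}(x)=\tr\Ad_n(x)=\tr\Ad_{n-1}(Tx).
\]
By ergodicity this continuous function is constant, so~$\Ad_n$ is trivial. Hence~$Q_n^0$ is central in~$Q_n$, and~$\pi(X^0)$ is central in~$Q$. Such homomorphisms~$\pi$ separate the points of~$X$, so~$X^0$ is central.

By part~(i),~$B_X$ is expansive, so it has finite exponent~$m$. The map~$x\mapsto x^m$ sends~$H_X$ into~$H_X^0$, and is onto because~$H_X^0$ is divisible. It sends homoclinic points to homoclinic points, so~$\Delta(H_X^0)$ is dense in~$H_X^0$.

Finally,~$\Gamma_X$ is an abelian subsystem of the expansive system~$B_X$, so its dual is a finitely generated~$R$-module annihilated by~$m$. It is also a subsystem of the connected abelian system~$X^0/H_X^0$, which has finite entropy. So each generator of its dual is annihilated by a primitive polynomial~$f$. The ring~$R/(m,f)$ is finite, since~$f$ is non-zero modulo every prime. Hence~$\Gamma_X$ is finite.
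\end{proof}

\end{document}
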